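# Two-Price Equilibrium with Heterogeneous Items: Tight Bounds and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-price equilibrium (2PE), an item has a low price for its owner and a high price for everyone else. The discrepancy of a 2PE is the total price gap divided by the welfare. Feldman, Shabtai and Wolfenfeld proved that subadditive markets with identical items admit a 2PE of constant discrepancy, and asked whether this extends to heterogeneous items. It does not: we show that with $m$ items the worst-case discrepancy is $\Theta(\sqrt m)$.

We then determine how far utility maximization must be relaxed to remove this polynomial loss. Suppose every buyer is content with a $1/\alpha$ fraction of her best utility. For every fixed $\alpha<2$, the worst-case discrepancy remains $\Theta(\sqrt m)$. At $\alpha=2$ it drops to $m^{o(1)}$, and at $\alpha=3$ to $2^{O((\log\log m)^2)}$, in both cases with a constant fraction of the optimal welfare. The proofs rest on new rounding theorems that serve all subadditive buyers simultaneously, rather than in expectation. We also close a gap left open by Ezra, Feldman and Friedler for endowment equilibria.

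## 1 Introduction

A combinatorial market has a set $M$ of $m$ items and $n\ge2$ buyers. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. An allocation $\mathbf S=(S_1,\dots,S_n)$ is a partition of $M$. Its welfare is $SW(\mathbf S)=\sum_i v_i(S_i)$, and the optimal welfare, assumed positive, is $OPT$.

A Walrasian equilibrium supports an allocation by item prices at which every buyer holds a favorite bundle. It often fails to exist. The conditional equilibrium of Fu, Kleinberg and Lavi [13] asks only that buyers have nonnegative utility and do not wish to add items. It exists for XOS valuations, but may not exist for *subadditive* ones, which satisfy $v(S\cup T)\le v(S)+v(T)$.

**Two-price equilibrium.** Feldman, Shabtai and Wolfenfeld [12] proposed charging a low price to the owner of an item and a high price to all other buyers. Any allocation can be supported this way, so the quantity of interest is the *discrepancy*, the sum of the price gaps divided by the welfare. Discrepancy zero gives a Walrasian equilibrium, and discrepancy $d$ guarantees welfare $OPT/(1+d)$.

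Their main theorem gives discrepancy at most 6 for subadditive buyers and identical items. For heterogeneous items they gave the upper bound $m$, and asked whether a constant is possible for subadditive buyers.

**Question:** How close to a Walrasian equilibrium can an arbitrary subadditive market be brought?

### 1.1 Our Results

We first settle the open problem.

**Theorem 1:** (see Theorems 4.1 and 4.2) Every market admits a 2PE with discrepancy at most $\sqrt m$. Some markets with two identical subadditive buyers require discrepancy $\Omega(\sqrt m)$. For general valuations the bound $\sqrt m$ is tight up to a factor $1+o(1)$.

Call an outcome an *$\alpha$-2PE* if no buyer can improve her utility by a factor larger than $\alpha$. The lower bound of Theorem 1 persists for every fixed $\alpha<2$, and without subadditivity it persists for every $\alpha$. Our main result is that for subadditive buyers the polynomial loss ends exactly at $\alpha=2$.

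**Main Theorem:** (see Proposition 5.2, Lemma 5.3 and Theorems 6.1 and 7.1) Every market with subadditive valuations admits

1. a 2-2PE with discrepancy $\min\{O(n),\,m^{o(1)}\}$ and welfare at least $OPT/4$;
2. a 3-2PE with discrepancy $2^{O((\log\log m)^2)}$ and welfare at least $OPT/6$.

An equilibrium must satisfy every buyer, and a single unserved buyer can force high prices on all items. Guarantees that hold in expectation, or for most buyers, therefore do not suffice.

We prove rounding theorems with a guarantee for every buyer. If a fractional allocation uses at most a $1/K$ fraction of each item, then all buyers can simultaneously receive

- half the value of one of their bundles, for some $K=m^{o(1)}$;
- a third of that value, for some $K=2^{O((\log\log m)^2)}$.

The second statement is false for any fraction above one third, which requires $K\ge2^{(1-o(1))\sqrt{\log_2 m}}$ (Appendix B).

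**Open Problems:** We do not obtain constant discrepancy for any constant $\alpha$, and we know no superconstant lower bound for $\alpha\ge2$. For $\alpha<3$, Appendix B shows that a better rounding theorem alone cannot give a constant. The subpolynomial bounds use fixed-point theorems, and efficient constructions remain open.

### 1.2 Additional Related Work

Simultaneous second price auctions with subadditive bidders may have no pure equilibrium without overbidding [3, 6]. Anshelevich and Sekar [2] and Ezra, Feldman and Friedler [9] gave markets in which some individual buyer must overbid, or inflate her value, by a factor $\Omega(\sqrt m)$. Those markets have identical items, so they have constant discrepancy by [12]. Anshelevich and Sekar also studied approximate equilibria for identical items. Posted item prices give an $O(\log\log m)$ approximation to subadditive welfare [7], but need not be stable against deviations to items already sold.

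Feige [10] rounds fractional allocations while preserving half the value in expectation. Guarantees for every subadditive agent are known for maximin shares, with loss $O(\log^*n)$ [15], and for max-min allocation, with loss $O(\sqrt n)$ [4]. In the maximin setting each agent has $n$ disjoint valuable bundles. Our fractional allocations have arbitrary marginals, and the loss in value is constant.

Several ingredients of our proofs come from earlier work.

- The threshold $\sqrt m$ in Algorithm 1 is familiar from greedy allocation [14]. Projective planes are a standard source of $\sqrt m$ integrality gaps.
- Bidding against an independent sample of the competition appears in [11] and, combined with a fixed point, in [5]. Lemma 5.3 is a variant of this idea and of Feige's rounding; see also [16].
- Section 6 uses a minimax bidding strategy, as in [17], and amplifies it by independent trials, as in [15].
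- The linked copies of Section 7 are inspired by Feige's guiding graph [10]. That section also uses random hypergraphs of high girth [8] and a topological argument in the spirit of [1].

## 2 Preliminaries

For a vector $p\in\mathbb R^M$, write $p(T)=\sum_{j\in T}p_j$. The *configuration LP with supply $\gamma$* is

$$\max\sum_{i,\,T\ne\emptyset}\mu_i(T)v_i(T)\quad\text{s.t.}\quad \sum_T\mu_i(T)\le1\ \ \forall i,\qquad \sum_{i,\,T\ni j}\mu_i(T)\le\gamma\ \ \forall j,\qquad \mu\ge0.$$

Its dual minimizes $\sum_iU_i+\gamma\,p(M)$ over $U,p\ge0$, subject to $v_i(T)\le U_i+p(T)$ for all $i$ and $T$.

**Theorem 2.1** (Feige [10])**.** For subadditive valuations, the configuration LP with supply 1 has value at most $2\,OPT$.

We also use two standard results.

- **Kakutani's theorem.** A correspondence from a nonempty compact convex subset of $\mathbb R^d$ to itself, with a closed graph and nonempty convex values, has a fixed point.
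- **McDiarmid's inequality.** If a function $f$ of $N$ independent variables changes by at most 1 when one variable changes, then $\Pr[f\ge\mathbb Ef+x]\le e^{-2x^2/N}$.

## 3 Approximate Two-Price Equilibrium

Given an allocation $\mathbf S$ and prices $\hat p\ge\check p\ge0$, let

$$u_i(T)=v_i(T)-\check p(T\cap S_i)-\hat p(T\setminus S_i).$$

**Definition 3.1** ($\alpha$-2PE)**.** For $\alpha\ge1$, the triple $(\mathbf S,\hat p,\check p)$ is an *$\alpha$-2PE* if all items are allocated and $u_i(T)\le\alpha\,u_i(S_i)$ for every buyer $i$ and bundle $T$. Its *discrepancy* is $(\hat p(M)-\check p(M))/SW(\mathbf S)$, taken to be infinite if the welfare is zero.

The case $\alpha=1$ is the 2PE of [12].

**Observation 3.2.** The triple $(\mathbf S,p,0)$ is an $\alpha$-2PE if and only if

$$v_i(S_i\cup T)-p(T)\le\alpha\,v_i(S_i)\qquad\text{for all }i\text{ and }T\subseteq M\setminus S_i.\tag{1}$$

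In every $\alpha$-2PE, the high prices satisfy (1), and $\check p(M)\le SW(\mathbf S)$.

*Proof.* The first claim follows from monotonicity. For the second, the deviation to $S_i\cup T$ gives

$$v_i(S_i\cup T)-\hat p(T)\le\alpha v_i(S_i)-(\alpha-1)\check p(S_i),$$

and the deviation to $\emptyset$ gives $\check p(S_i)\le v_i(S_i)$. ∎

### 3.1 Relation to Simultaneous Second Price Auctions

By [12, Proposition 3.5], 2PEs correspond to pure Nash equilibria of simultaneous second price auctions, with $\hat p$ the winning bids and $\check p$ the payments. A deviation that wins $T$ has payoff $u_i(T)$, so the correspondence extends to $\alpha$-approximate equilibria. Our results therefore also bound how far the sum of winning bids must exceed the welfare in a pure equilibrium, exact or approximate.

## 4 Discrepancy of Exact 2PE

**Theorem 4.1.** Every market admits a 2PE $(\mathbf S,p,0)$ with $p(S_i)\le\sqrt m\,v_i(S_i)$ for every buyer $i$. In particular, its discrepancy is at most $\sqrt m$.

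The algorithm below puts a prohibitive price on a set of items whenever the set is valuable enough, relative to its size, to account for that price.

**Algorithm 1.** Start with $R=M$ and $S_i=\emptyset$ for all $i$. While $R\neq\emptyset$:

1. Let $V=\max_i\,[v_i(S_i\cup R)-v_i(S_i)]$.
2. If some buyer $i$ and set $B\subseteq R$ satisfy $v_i(S_i\cup B)-v_i(S_i)>V|B|/\sqrt m$, move $B$ from $R$ to $S_i$, and price each of its items at $V$.
3. Otherwise, give all of $R$ to a buyer attaining $V$, price each of its items at $V/\sqrt m$, and stop.

*Proof of Theorem 4.1.* In both steps, the total price of the allocated items is at most $\sqrt m$ times the increase in the recipient's value. Summing over iterations gives $p(S_i)\le\sqrt m\,v_i(S_i)$.

To check (1) with $\alpha=1$, fix $i$ and a nonempty $T\subseteq M\setminus S_i$. Consider the first iteration that allocates an item of $T$. Let $S_i'$ be buyer $i$'s bundle at its start, and let $R,V$ be as in that iteration. Then $T\subseteq R$ and $S_i'\subseteq S_i\subseteq S_i'\cup R$.

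If the iteration executes step 2, then

$$p(T)\ge V\ge v_i(S_i'\cup R)-v_i(S_i')\ge v_i(S_i\cup T)-v_i(S_i).$$

If it executes step 3, then $i$ is not the recipient, so $S_i=S_i'$. Since step 2 did not apply, $v_i(S_i\cup T)-v_i(S_i)\le V|T|/\sqrt m=p(T)$. ∎

We next give the matching lower bounds.

**Theorem 4.2.** Let $q$ be a prime with $q^2+q+1\le m$.

1. There is a market with $m$ items and two identical subadditive buyers in which every $\alpha$-2PE with $\alpha<2$ has discrepancy at least $(2-\alpha)q/3-1$.
2. There is a market with $m$ items and two identical monotone buyers in which every $\alpha$-2PE, for any $\alpha$, has discrepancy at least $q-1$.

By the prime number theorem, one can take $q=(1-o(1))\sqrt m$.

*Proof.* Identify $q^2+q+1$ of the items with the points of a projective plane of order $q$. There are $q^2+q+1$ lines, and each point lies on $q+1$ of them. Summing over lines shows that if every line has high price at least $\delta$, then $\hat p(M)\ge q\delta$. Any two lines meet, so in every allocation some buyer $i$ owns no complete line.

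For part 1, let $v(S)=2$ if $S$ contains a line, and $v(S)=1$ for all other nonempty $S$. This valuation is subadditive. By (1) for buyer $i$, every line has high price at least $2-\alpha$. Since $SW\le3$ and $\check p(M)\le SW$, the bound follows.

For part 2, let $v(S)=1$ if $S$ contains a line, and $v(S)=0$ otherwise. Now every line has high price at least 1, and $SW\le1$. ∎

## 5 From Rounding to Approximate 2PE

From here through Section 7, all valuations are subadditive.

**Definition 5.1.** A *$K$-sparse fractional allocation* gives each buyer $i$ a probability distribution $\mu_i$ over nonempty bundles, whose marginals $x_{ij}=\Pr_{T\sim\mu_i}[j\in T]$ satisfy $\sum_ix_{ij}\le1/K$ for every item $j$.

An *$\alpha$-rounding* consists of bundles $T_i\in\operatorname{supp}\mu_i$ and pairwise disjoint sets $S_i\subseteq T_i$ such that $v_i(S_i)\ge v_i(T_i)/\alpha$ for every $i$.

We write $x_i(X)=\sum_{j\in X}x_{ij}$ and always take $K>1$. Since bundles are nonempty, a $K$-sparse fractional allocation has at most $m$ buyers.

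**Proposition 5.2.** Let $\alpha\ge2$. Suppose every $K$-sparse fractional allocation with $m$ items and at most $3n$ buyers has an $\alpha$-rounding. Then every market with $m$ items and $n$ buyers admits an $\alpha$-2PE with welfare at least $OPT/(2\alpha)$ and discrepancy at most $12\alpha K$.

*Proof.* Let $\mu$ and $(U,p)$ be optimal for the configuration LP with supply $1/(3K)$ and its dual. By Theorem 2.1, $p(M)\le6K\cdot OPT$. If $U_i>0$, complementary slackness shows that $\mu_i$ is a probability distribution and that $v_i(T)=U_i+p(T)$ on its support.

Take three clones of every buyer with $U_i>0$. They form a $K$-sparse fractional allocation. Round it to obtain disjoint sets $S_i^c\subseteq T_i^c$ for $c=1,2,3$. If $U_i=0$, put $S_i^c=T_i^c=\emptyset$. In both cases $v_i(T_i^c)=U_i+p(T_i^c)$.

At prices $p$, a buyer $i$ who holds $S$ satisfies (1) in each of the following cases.

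- **(a)** $S=S_i^c$. Then $v_i(S\cup T)\le U_i+p(S)+p(T)\le v_i(T_i^c)+p(T)\le\alpha v_i(S)+p(T)$.
- **(b)** $v_i(S)\ge U_i$. Then $v_i(S\cup T)\le v_i(S)+U_i+p(T)\le2v_i(S)+p(T)$.
- **(c)** $v_i(S)\ge v_i(M)/2$. Then $v_i(S\cup T)\le2v_i(S)$.

The sets $Y^c=\bigcup_iS_i^c$ are disjoint. Hence $v_i(X\setminus Y^c)+v_i(X\setminus Y^{c'})\ge v_i(X)$ for every set $X$ and all $c\ne c'$. Let $(O_i)$ be an optimal allocation. Each of the inequalities

$$v_1(M\setminus Y^c)\ge v_1(M)/2,\qquad \sum_iv_i(O_i\setminus Y^c)\ge OPT/2$$

therefore fails for at most one $c$. Fix $c$ satisfying both.

Give buyer $i$ the set $O_i\setminus Y^c$ if its value is at least $v_i(T_i^c)$, in which case she satisfies (b). Otherwise give her $S_i^c$, so that she satisfies (a). These sets are disjoint, and each buyer gets value at least $v_i(O_i\setminus Y^c)/\alpha$.

It remains to clear the market. If some buyer received a set of the first kind, give her all remaining items, which preserves (b). Otherwise the remaining items are $M\setminus Y^c$. Give them to buyer 1, who then satisfies (c).

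Thus $(\mathbf S,p,0)$ is an $\alpha$-2PE with welfare at least $OPT/(2\alpha)$, and its discrepancy is at most $6K\cdot2\alpha$. ∎

The next lemma, proved in Appendix A, gives discrepancy at most $24(3n+1)$ at $\alpha=2$. The following two sections give the bounds that do not depend on $n$.

**Lemma 5.3.** Every $(n+1)$-sparse fractional allocation with at most $n$ buyers has a 2-rounding.

## 6 Discrepancy of 2-Approximate 2PE

**Theorem 6.1.** For every integer $t\ge2$ and all sufficiently large $m$, every $(m+1)^{3/t}$-sparse fractional allocation has a 2-rounding.

In the proof, each buyer submits $O(\log m)$ independent bids. They are drawn from a distribution that succeeds with constant probability against every typical state of the competition.

The difficulty is that the resulting competition must itself be typical, although one large bid can cover everything another buyer wants. We therefore record the sizes of the sets along each chain of bids and counterbids, and show that such chains have bounded length.

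Set $\rho=(m+1)^{1/t}$, $K=\rho^3$ and $\ell=t^{2t+2}$. Let $\Sigma$ be the set of words of length at most $\ell$ over $[t]$, including the empty word $\epsilon$. Put

$$c=4|\Sigma|,\qquad r=\lceil8\ln m\rceil,\qquad \Lambda=2c\ell r^\ell.$$

For fixed $t$ these quantities are at most polylogarithmic in $m$, so we may assume

$$2r\ell\Lambda\le\rho.\tag{2}$$

### 6.1 States, Bids and Budgets

A set $X$ has *scale* $s\in[t]$ if $\rho^{s-1}\le|X|<\rho^s$. Every nonempty set has exactly one scale.

**Definition 6.2.** A *state* is a family $U=(U^\sigma)_{\sigma\in\Sigma}$ of subsets of $M$ with $U^\epsilon=M$. The *height* of item $j$ is $h_U(j)=\max\{|\sigma|:j\in U^\sigma\}$.

A *bid* of buyer $i$ is a pair $(T,U)$, where $T\in\operatorname{supp}\mu_i$ and $U$ is a state. It *beats* a state $V$ if

$$v_i(\{j\in T:h_U(j)\ge h_V(j)\})\ge v_i(T)/2.$$

Its *footprint* is the state $X$ in which $X^{\sigma s}=T\cap U^\sigma$ if this set has scale $s$, and $X^{\sigma s}=\emptyset$ otherwise.

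Let $\pi=(\pi^\sigma)_{\sigma\ne\epsilon}$ be a family of probability vectors on the buyers. Let $\phi(z)=\min\{1,\max\{0,2z-1\}\}$. Define *budgets* by $B_i^\epsilon=m$ and

$$N^{\sigma s}=\sum_i\phi\!\left(\frac{cB_i^\sigma}{\rho^{s-1}}\right),\qquad A^{\sigma s}=\frac{r\rho^s}{K}N^{\sigma s},$$

$$B_i^{\sigma s}=2A^{\sigma s}\pi_i^{\sigma s}+r\min\left\{B_i^\sigma,\ \frac{\rho^s}{K},\ \frac{\rho^s}{K}N^{\sigma s}\right\}.\tag{3}$$

The first term of (3) will cover the mean of the competition faced by buyer $i$. The second will cover its fluctuations.

Budgets are continuous in $\pi$. By induction, for each nonempty word $\sigma$, all the $B_i^\sigma$ are positive if $N^\sigma>0$, and all are zero otherwise.

**Lemma 6.3.** For every $\pi$, all budgets of words of length $\ell$ are zero.

*Proof.* Fix a word $s_1\cdots s_\ell$. Write $B^k,A_k,N_k,\pi^k$ for the quantities of its prefix of length $k$. Set $A_0=nm/2$ and $\pi_i^0=1/n$, so that $B_i^0=2A_0\pi_i^0$.

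If some $N_k$ is zero, all subsequent budgets vanish. Suppose, towards a contradiction, that $N_1,\dots,N_\ell>0$.

Unroll (3), using $\min\{a,x+y\}\le\min\{a,x\}+\min\{a,y\}$. With an empty minimum read as infinity, this gives

$$B_i^{k-1}\le r^{k-1}\sum_{q=0}^{k-1}\min\Big\{2A_q\pi_i^q,\ \min_{q<q'<k}\rho^{s_{q'}}/K\Big\}.$$

A buyer $i$ who contributes to $N_k$ has $B_i^{k-1}>\rho^{s_k-1}/(2c)$. So some term $q$ of the sum is at least $\rho^{s_k-1}/\Lambda$. Since $K=\rho^3$ and $\Lambda\le\rho$, this implies

$$2A_q\pi_i^q\ge\rho^{s_k-1}/\Lambda,\qquad\text{and}\qquad s_{q'}>s_k\ \text{ for all }q<q'<k.\tag{4}$$

Among all indices $q<k$ that satisfy (4) for some buyer, let $P(k)$ be one with the largest $A_q$. For each $q$, at most $2\Lambda A_q/\rho^{s_k-1}$ buyers satisfy (4). Therefore $N_k\le2\ell\Lambda A_{P(k)}/\rho^{s_k-1}$. By (2) and (4),

$$A_k\le A_{P(k)}/\rho\qquad\text{and}\qquad A_{P(k)}\ge1/\rho.\tag{5}$$

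Consider the tree on $\{0,\dots,\ell\}$, rooted at 0, in which $P(k)$ is the parent of $k$.

- Since $A_0<\rho^{2t}$, (5) shows that a node with a child has depth at most $2t$.
- If $k<k'$ have the same parent, then $P(k')<k<k'$, and (4) gives $s_k>s_{k'}$. So every node has at most $t$ children.

Hence $\ell\le t+t^2+\dots+t^{2t+1}<t^{2t+2}$, a contradiction. ∎

### 6.2 Self-Consistent Bidding

**Definition 6.4.** Fix $\pi$. A state $V$ is *typical* if, for every word $\sigma$, either $V^\sigma=\emptyset$ or $x_k(V^\sigma)<B_k^\sigma$ for all buyers $k$.

A bid $(T,U)$ of buyer $i$ is *admissible* if $|T\cap U^\sigma|\le cB_i^\sigma$ and $x_k(U^\sigma)\le B_k^\sigma$ for all $\sigma$ and $k$.

A distribution over admissible bids is *safe* if it beats each typical state with probability at least $1/4$.

**Lemma 6.5.** For every $\pi$, every buyer has a safe distribution.

*Proof.* The set of typical states is finite. It is nonempty, since it contains the state with $V^\sigma=\emptyset$ for all $\sigma\ne\epsilon$. By the minimax theorem, it suffices to respond to a given distribution over typical states.

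Draw $U$ and $V$ independently from that distribution, and draw $T\sim\mu_i$. The sets $\{h_U\ge h_V\}$ and $\{h_V\ge h_U\}$ cover $T$. By subadditivity and symmetry, $(T,U)$ beats $V$ with probability at least $1/2$.

Given $U$, the expectation of $|T\cap U^\sigma|$ is $x_i(U^\sigma)\le B_i^\sigma$. By Markov's inequality, the bid is inadmissible with probability at most $|\Sigma|/c=1/4$. So some admissible bid beats $V$ with probability at least $1/4$. ∎

Let $\lambda=(\lambda_i)$ be distributions over bids. With $X$ denoting the footprint of the drawn bid, define

$$a_k^\sigma(\lambda)=r\sum_i\mathbb E_{\lambda_i}[x_k(X^\sigma)].$$

**Lemma 6.6.** There exist $\pi$ and safe distributions $\lambda$ such that $a_k^\sigma(\lambda)\le A^\sigma\pi_k^\sigma$ for all $k$ and all $\sigma\ne\epsilon$.

*Proof.* Map $(\pi,\lambda)$ to the set of pairs $(\pi',\lambda')$ such that every $\lambda_i'$ is safe for $\pi$, and

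$$a_k^\sigma(\lambda)=\pi_k'^{\,\sigma}\sum_{k'}a_{k'}^\sigma(\lambda)\qquad\text{for all }k\text{ and all }\sigma\neq\epsilon.$$

The values are convex, and they are nonempty by Lemma 6.5. The graph is closed, because there are finitely many bids and states, admissibility of a bid is a closed condition on $\pi$, and typicality of a state is an open one. Take a fixed point.

An admissible bid of buyer $i$ has $X^{\sigma s}\ne\emptyset$ only if $cB_i^\sigma\ge\rho^{s-1}$. At most $N^{\sigma s}$ buyers satisfy this. Moreover, $\sum_kx_k(X^{\sigma s})\le|X^{\sigma s}|/K\le\rho^s/K$. Hence $\sum_ka_k^{\sigma s}(\lambda)\le A^{\sigma s}$, and the claim follows. ∎

*Proof of Theorem 6.1.* Take $\pi$ and $\lambda$ from Lemma 6.6, and draw $r$ bids from each $\lambda_i$, all independently. Let $V$ be the coordinatewise union of all footprints. Let $V_{-i}$ be the union of the footprints of buyers other than $i$.

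We first show that $V$ is typical with high probability. Fix a word $\sigma s$ and a buyer $k$. If $N^{\sigma s}<1$, then $V^{\sigma s}=\emptyset$.

Otherwise put $b=\min\{B_k^\sigma,\rho^s/K\}>0$ and $a=a_k^{\sigma s}(\lambda)$. The quantity $x_k(V^{\sigma s})$ is at most the sum $Z$ of $x_k(X^{\sigma s})$ over all drawn bids. By admissibility, these independent terms lie in $[0,b]$. Their sum has mean $a$, so $\mathbb Ee^{Z/b}\le e^{(e-1)a/b}$. By (3) and Lemma 6.6, $B_k^{\sigma s}\ge2a+rb$. Thus $\Pr[Z\ge B_k^{\sigma s}]\le e^{-r}$.

If $V$ is typical, so is every $V_{-i}$. Buyer $i$'s bids are independent of $V_{-i}$. Hence the probability that $V_{-i}$ is typical and none of her bids beats it is at most $(3/4)^r$. For large $m$,

$$n|\Sigma|e^{-r}+n(3/4)^r<1.$$

So in some outcome, every buyer $i$ has a bid $(T_i,U_i)$ that beats $V_{-i}$.

Let $S_i=\{j\in T_i:h_{U_i}(j)\ge h_{V_{-i}}(j)\}$, so that $v_i(S_i)\ge v_i(T_i)/2$. By Lemma 6.3 and admissibility, $h_{U_i}(j)<\ell$ for all $j\in T_i$. The footprint of this bid therefore has height $h_{U_i}(j)+1$ at every $j\in T_i$.

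If $j\in S_i\cap S_k$ with $i\ne k$, then $h_{U_i}(j)\ge h_{V_{-i}}(j)\ge h_{U_k}(j)+1$. The same holds with $i$ and $k$ exchanged, which is impossible. So the sets $S_i$ are disjoint. ∎

## 7 Discrepancy of 3-Approximate 2PE

**Theorem 7.1.** There is $K=2^{O((\log\log m)^2)}$ such that every $K$-sparse fractional allocation has a 3-rounding.

To prove the theorem, we take a large number $W$ of copies of the market. If a buyer obtains each item of a bundle in at least one of three copies, she has a third of its value in one of them. We use this to find a single copy in which all buyers are served.

**Definition 7.2.** A *link* $e$ consists of a buyer $i_e$, a bundle $T_e\in\operatorname{supp}\mu_{i_e}$ and three distinct copies in $[W]$. We write $w\in e$ for these copies. A link with $j\in T_e$ is a *$j$-link*. A link is *inside* a set $A\subseteq[n]\times[W]$ if $(i_e,w)\in A$ for all $w\in e$.

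*Shares* for a finite multiset of links are numbers $a_{ewj}\ge0$, for $w\in e$ and $j\in T_e$, such that $\sum_ea_{ewj}\le1$ for all $w$ and $j$. Put

$$z_e(a)=\min_{j\in T_e}\sum_{w\in e}a_{ewj}.$$

Call $A\subseteq[n]\times[W]$ *large* if $|A|\ge W$.

**Lemma 7.3.** For a suitable $K=2^{O((\log\log m)^2)}$ and every $K$-sparse fractional allocation, there exist a number $W$, a finite multiset $H$ of links, and for each large $A$ a nonempty set $E(A)\subseteq H$ of links inside $A$, with the following property.

For every chain of large sets under inclusion, there are shares $a$ such that, for every $A$ in the chain, at least 90% of the links $e\in E(A)$ have $z_e(a)\ge1.8$.

*Proof of Theorem 7.1.* Let $y=(y_{iw})$ specify a probability vector on the buyers for each copy $w$. For $0<\theta\le1/n$, the sets $A(y,\theta)=\{(i,w):y_{iw}\ge\theta\}$ are large and form a chain. Define

$$c_e(y)=\int_0^{1/n}\mathbf 1[e\in E(A(y,\theta))]\,d\theta.$$

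These weights are not all zero. They are continuous in $y$, because $A(y,\theta)=A(y',\theta)$ for all $\theta$ outside a set of measure at most $\|y-y'\|_1$. If $c_e(y)>0$, then $y_{i_ew}>0$ for all $w\in e$.

Let $\mathcal A(y)$ be the set of shares for $H$ that satisfy

$$\sum_ec_e(y)z_e(a)\ge1.6\sum_ec_e(y).$$

It is convex because each $z_e$ is concave. It is nonempty by Lemma 7.3, since $0.9\cdot1.8>1.6$.

We measure how well buyer $i$ is served in copy $w$ by

$$h_{iw}(a)=\max_{e,S}\ \min_{j\in S}a_{ewj}.$$

The maximum is over links $e\ni w$ of buyer $i$ and sets $S\subseteq T_e$ with $v_i(S)\ge v_i(T_e)/3$. An empty maximum is 0 and an empty minimum is 1. The function $h_{iw}$ is continuous.

Let $\mathcal Y(a)$ consist of those $y$ that, in each copy $w$, are supported on the buyers minimizing $h_{iw}(a)$. The correspondence $(y,a)\mapsto\mathcal Y(a)\times\mathcal A(y)$ has a closed graph and nonempty convex values. Let $(y,a)$ be a fixed point.

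Some link $e$ has $c_e(y)>0$ and $z_e(a)\ge1.6$. Every $j\in T_e$ then has $a_{ewj}>1/2$ for some $w\in e$. By subadditivity, $h_{i_ew}(a)>1/2$ for one of these three copies $w$. Since $y_{i_ew}>0$, buyer $i_e$ is a worst-served buyer in $w$. Hence $h_{iw}(a)>1/2$ for every $i$.

Give each buyer the set attaining $h_{iw}(a)$. At most one link holds more than half of any item in copy $w$, so these sets are disjoint. They form a 3-rounding. ∎

It remains to prove Lemma 7.3. Let $C$ be a sufficiently large absolute integer constant, and set

$$L=\lceil\log_2m\rceil+2,\qquad R=\lceil\log_{1.1}(10L)\rceil,\qquad s=L+14,$$

$$b=3(2Ls+1)^{2R+2},\qquad r=CL,\qquad K=24\,brL.$$

Then $K=2^{O((\log\log m)^2)}$. None of these parameters depends on $W$.

### 7.1 Scattered Links Can Share the Items

We view links as edges of a 3-uniform hypergraph on $[W]$. A *cycle* of length $q\ge2$ is a cyclic sequence of $q$ distinct links, together with $q$ distinct copies, one in the intersection of each consecutive pair.

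**Definition 7.4.** Let $F_1,\dots,F_k$ be sets of links, with $k\le L$. Two $j$-links of $F_q$ are *$j$-adjacent* if they contain copies at distance at most $2R+2$ in the hypergraph formed by the $j$-links of $F_1\cup\dots\cup F_{q-1}$. Distance zero is allowed.

The sequence is *scattered* if, for all $j$ and $q$, every connected component of this adjacency relation has at most $s$ links.

Deleting links keeps a sequence scattered. In a scattered sequence, each copy lies in at most $Ls$ $j$-links. Hence at most $b$ copies are within distance $2R+2$, along $j$-links, of any given three copies.

**Lemma 7.5.** If $F_1,\dots,F_L$ is scattered and its union has no cycle of length at most $sb$, then there are shares with $z_e(a)\ge1.8$ for every link in the union.

*Proof.* Items can be treated separately. Fix $j$, consider only $j$-links, and drop the index $j$. We show by induction on $k$ that every link in $F_1\cup\dots\cup F_k$ can receive total share exactly $1.9-k/(10L)$. The case $k=0$ is vacuous.

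Call the links of $F_k$ *new* and the earlier links *old*. Let $a$ give each old link total share $\beta=1.9-(k-1)/(10L)$, and give new links nothing. Let $d(w)$ be the distance, along old links, from $w$ to the nearest copy of a new link. Let $Q$ consist of the new links and of the old links that contain a copy with $d(w)\le R$.

*$Q$ has no cycles.* Associate with each link of $Q$ a new link within distance $R+1$ of all its copies, associating a new link with itself. Intersecting links of $Q$ are then associated with equal or adjacent new links. So a component of $Q$ has at most $s$ associated links, and hence at most $sb$ copies. Any cycle in it would have length at most $sb$.

*New shares.* Root each component of $Q$ at a copy. Every link of $Q$ now has one parent copy and two child copies, and every copy is a child of at most one link. Put $\tau_w=1.1^{-d(w)}$ if $d(w)\le R$, and $\tau_w=0$ otherwise. Define

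$$a'_{ew}=(1-\tau_w)\,a_{ew}+\tau_w\,\mathbf 1[w\text{ is a child of }e].$$

These are valid shares. Every new link receives 2, and old links outside $Q$ are unaffected.

For an old link $e\in Q$ with parent $u$, the total share changes by

$$-\tau_ua_{eu}+\sum_{w\text{ child of }e}\tau_w(1-a_{ew}).$$

If $d(u)\ge R$, the loss is at most $1.1^{-R}\le1/(10L)$. If $d(u)<R$, then both children have $\tau_w\ge\tau_u/1.1$, and

$$\sum_{w\text{ child of }e}(1-a_{ew})=2-\beta+a_{eu}\ge0.1+a_{eu}\ge1.1\,a_{eu}.$$

So in this case there is no loss. Scaling down any surplus completes the induction. ∎

### 7.2 Constructing the Links

*Proof of Lemma 7.3.* We construct $H$ at random and let $W\to\infty$, with everything else fixed. Write $W_k=2^kW$. All constants hidden in $\Omega(\cdot)$ are absolute.

**The construction.** For a large set $A$, let $A_i=\{w:(i,w)\in A\}$.

- The *generation* of $A$ is the $k\in[L]$ with $W_k/2\le|A|<W_k$.
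- Buyer $i$ is *active* in $A$ if $|A_i|\ge W/(2n)$.
- The *level* of an active buyer is the $\ell\in[L]$ with $2^{-\ell}W<|A_i|\le2^{1-\ell}W$.

Active buyers account for at least $|A|-W/2\ge W_k/4$ elements of $A$.

For all $k,\ell\in[L]$ and $i\in[n]$, form a multiset $H_{ki\ell}$ of links of buyer $i$. For each triple of copies and each bundle $T$, it contains an independent Poisson number of links with mean $r4^\ell\mu_i(T)/W^2$. Let $H$ be the disjoint union of these multisets.

Write $H_{ki\ell}[P]$ for the links of $H_{ki\ell}$ whose copies all lie in $P\subseteq[W]$. For $A$ of generation $k$, let $E(A)$ be the union of $H_{ki\ell}[A_i]$ over active buyers $i$, where $\ell$ is the level of $i$.

Counting triples gives the following when $|P|\le2^{1-\ell}W$.

- **(i)** The expected size of $H_{ki\ell}[P]$ is at most $2r|P|/3$. If $|P|>2^{-\ell}W$ and $W$ is large, it is at least $r|P|/7$.
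- **(ii)** The expected number of its $j$-links through a given copy is at most $2rx_{ij}$.

We show that three events hold with probability tending to 1. For the union bounds, recall that a set of at most $Nq$ elements has at most $(eN)^q$ subsets of size at most $q$, when $N\ge1$.

**Event 1: every $E(A)$ has many links.** If $A$ has generation $k$, then $|E(A)|$ is Poisson with mean at least $rW_k/28$, by (i). It is below $rW_k/56$ with probability $e^{-\Omega(rW_k)}$. There are at most $(en)^{W_k}$ such sets, and $n\le m$. For large $C$, with probability tending to 1,

$$|E(A)|\ge rW_k/56\qquad\text{for all }k\text{ and all }A\text{ of generation }k.\tag{6}$$

**Event 2: there are few short cycles.** A cycle of length $q$ can be placed on the copies in at most $W^{2q}$ ways. Every triple carries $O(W^{-2})$ links in expectation. So the expected number of cycles of length at most $sb$ is bounded independently of $W$. With probability tending to 1, at most $W/1000$ links lie on such cycles.

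**Event 3: few deletions make the links scattered.** A *$k$-pattern* is a family $P=(P_{i\ell})$ of subsets of $[W]$ with

$$|P_{i\ell}|\le2^{1-\ell}W\qquad\text{and}\qquad\sum_{i,\ell}|P_{i\ell}|\le3W_k.$$

Put $H_k(P)=\bigcup_{i,\ell}H_{ki\ell}[P_{i\ell}]$.

Given a sequence $P^1,P^2,\dots$ in which $P^k$ is a $k$-pattern, define $F_1,F_2,\dots$ recursively. The set $F_k$ is a largest subset of $H_k(P^k)$ for which $F_1,\dots,F_k$ is scattered, with ties broken by a fixed rule. We claim that for each fixed sequence $P^1,\dots,P^k$,

$$\Pr\big[\,|H_k(P^k)\setminus F_k|>rW_k/2000\,\big]\le e^{-\Omega(rW_k)}.\tag{7}$$

Condition on the links of generations below $k$. This fixes $F_1,\dots,F_{k-1}$ and does not affect the distribution of $H_k(P^k)$.

By (i), $H_k(P^k)$ has expected size at most $2rW_k$. It can therefore be generated by a Poisson number, with mean $2rW_k$, of independent and identically distributed samples, each of which is a link or a blank. This number exceeds $N=4rW_k$ with probability $e^{-\Omega(rW_k)}$. Extra samples can only increase the number of deletions needed, so it suffices to analyze exactly $N$ samples.

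By (ii) and sparsity, a sample is a $j$-link through a given copy with probability at most $L/(KW_k)$. It is thus $j$-adjacent to a given link with probability at most

$$\frac{bL}{KW_k}=\frac1{6N}.$$

If a sample lies in a $j$-component with more than $s$ links, it belongs to a tree of $j$-adjacencies on $s+1$ samples. By Cayley's formula, this has probability at most

$$\binom Ns(s+1)^{s-1}(6N)^{-s}\le(e/6)^s\le2^{-s}.$$

Let $f$ be the least number of samples whose deletion makes the sequence scattered. Deleting every oversized component, for every item, shows that $\mathbb Ef\le Nm2^{-s}\le rW_k/4000$. Changing one sample changes $f$ by at most 1. McDiarmid's inequality now gives (7).

There are at most $(enL)^{3W_k}$ $k$-patterns, and hence at most $(enL)^{6W_k}$ sequences $P^1,\dots,P^k$. Since $\ln(enL)=O(L)$ and $r=CL$, a union bound applies for large $C$. With probability tending to 1, for every $k$ and every sequence of patterns, $F_k$ omits at most $rW_k/2000$ links of $H_k(P^k)$.

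**Conclusion.** Fix $W$ and $H$ for which all three events hold, and consider a chain of large sets. Let $P^k_{i\ell}$ be the largest $A_i$ among the members $A$ of generation $k$ in which $i$ is active with level $\ell$. Let it be empty if there is no such member.

For fixed $k$ and $i$, the nonempty sets $P^k_{i\ell}$ have distinct levels, so their sizes sum to at most three times the largest size. They are all contained in $A_i^*$, where $A^*$ is the largest member of generation $k$. Hence $P^k$ is a $k$-pattern. Moreover, $E(A)\subseteq H_k(P^k)$ for every member $A$ of generation $k$.

Take the corresponding sets $F_1,\dots,F_L$, and delete all links on cycles of length at most $sb$. Lemma 7.5 gives shares with $z_e\ge1.8$ for every remaining link. Give all other links zero shares.

For a member $A$ of generation $k$, the number of links of $E(A)$ that were lost is at most

$$rW_k/2000+W/1000\le rW_k/1000.$$

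By (6), this is less than 10% of $E(A)$. ∎

## 8 Endowment Equilibrium

In the framework of [9], a buyer endowed with $X$ values $T$ at $v_i(T)+g_i^X(T\cap X)$, where the gain function satisfies $g_i^X(Z)\le g_i^X(X)$. An *endowment equilibrium* is a Walrasian equilibrium for the valuations obtained by endowing each buyer with her own bundle.

Ezra, Feldman and Friedler showed that inflating values by a factor $O(m)$ always suffices for existence, and that a factor $\Omega(\sqrt m)$ can be necessary. They asked to close this gap. Theorem 4.1 shows that their lower bound is tight.

**Corollary 8.1.** Let $g_i^X(X)=\sqrt m\,v_i(X)$, and let $g_i^X(Z)=0$ for $Z\subsetneq X$. Every market with monotone valuations admits an endowment equilibrium with respect to these gain functions.

*Proof.* Take $(\mathbf S,p)$ from Theorem 4.1. Adding items to $S_i$ leaves the gain unchanged, so it is unprofitable by (1). A bundle $T\not\supseteq S_i$ carries no gain, and its utility is

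$$v_i(T)-p(T)\le v_i(S_i\cup T)-p(T\setminus S_i)\le v_i(S_i).$$

Keeping $S_i$ gives utility $(1+\sqrt m)\,v_i(S_i)-p(S_i)\ge v_i(S_i)$. ∎

## A Missing Proof for Section 5

*Proof of Lemma 5.3.* Define a random tree for each buyer. A node of buyer $i$ carries an independent bundle $T\sim\mu_i$ and has $n$ groups of children. Each group contains one node of every other buyer.

The height of a node at item $j$ is 0 if $j\notin T$. Otherwise it is one plus the largest height of its children at $j$, with an empty maximum read as 0. A node has at most $n/(n+1)<1$ children containing $j$ in expectation, so all heights are finite almost surely.

Draw one tree per buyer, independently. Give each buyer the items of her root bundle at which her root is strictly higher than every other root. These sets are disjoint.

Fix buyer $i$, with root bundle $T$. Let $h^0(j)$ be the largest height of the other roots at $j$. For $k=1,\dots,n$, let $h^k(j)$ be the largest height at $j$ in her $k$-th group of children. The vectors $h^0,\dots,h^n$ are independent and identically distributed, and they are independent of $T$.

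Let $Z_k$ be the set of items at which $h^k$ is the unique maximum of these vectors. Buyer $i$ receives exactly $T\setminus Z_0$. The sets $Z_k$ are disjoint, so by subadditivity at most one $k$ has $v_i(T\setminus Z_k)<v_i(T)/2$. By symmetry, this happens for $k=0$ with probability at most $1/(n+1)$. A union bound over the buyers completes the proof. ∎

## B A Lower Bound for Rounding

**Theorem B.1.** For every $\alpha<3$ and infinitely many $m$, some $K$-sparse fractional allocation with subadditive buyers and $K=2^{(1-o(1))\sqrt{\log_2m}}$ has no $\alpha$-rounding.

*Proof.* Let $q=2^h$, and take a complete $q$-ary tree of height $h+2$. Its leaves are the items, so $\log_2m=h(h+2)$. Let $M_z$ be the set of leaves in the subtree of node $z$.

Every internal node $y$ is a buyer, and $\mu_y$ is uniform over the sets $M_z$ of its children. This fractional allocation is $q/(h+2)$-sparse, as required.

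Say that $X\subseteq M_z$ *serves* $z$ if it contains the sets $S_i$ of an $\alpha$-rounding for all buyers in the subtree of $z$. We define the valuations bottom-up, so that a node of height $k$ has at most $q/2^{k-1}$ pairwise disjoint serving sets. At the root this bound is $1/2$, which proves the theorem.

At height 1, let $v_y(S)=1$ if $S$ meets $M_y$, and $v_y(S)=0$ otherwise. Serving sets are nonempty, so the bound holds.

Now let $y$ have height $k+1$. For each child $z$, define $f_z$ on subsets of $M_z$ by $f_z(\emptyset)=0$, $f_z(M_z)=3$, and, for every other $S$,

$$f_z(S)=\begin{cases}2&\text{if }M_z\setminus S\text{ contains at most }q/2^k\text{ pairwise disjoint sets serving }z,\\ 1&\text{otherwise.}\end{cases}$$

This function is monotone. For subadditivity, the only case to check is that of two proper subsets whose union is $M_z$. Their complements are disjoint, so by the induction hypothesis one of the two subsets has value 2. Hence $f_z$ is subadditive, and so is $v_y(S)=\max_zf_z(S\cap M_z)$.

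Suppose $X_1,\dots,X_N$ are disjoint and serve $y$. The set $X_1$ gives buyer $y$ some $S\subseteq M_z$ with $f_z(S)\ge3/\alpha>1$. Every one of $X_1,\dots,X_N$ contains a set that serves $z$ and is disjoint from $S$. By the definition of $f_z$, it follows that $N\le q/2^k$. ∎
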